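# Residual sequences without spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable II₁ factor which has a residual sequence in the sense of McDuff, but in which only the atomic von Neumann subalgebras have spectral gap. In particular, it is not an inductive limit of subfactors with spectral gap. This answers a question of Ioana and Spaas.

## §1. Introduction

Let $M$ be a separable II₁ factor. A decreasing sequence of von Neumann subalgebras $A_n\subset M$ is *residual* ([Mc]) if
$$M'\cap M^\omega=\bigcap_n A_n^\omega .$$
A subalgebra $B\subset M$ has *weak spectral gap* if $B'\cap M^\omega=(B'\cap M)^\omega$. This is implied by spectral gap in the usual, $L^2$, sense.

Popa noticed that if $M$ is the closure of an increasing union of subfactors $M_n$ with spectral gap, then $M_n'\cap M$ is a residual sequence ([P3]). Ioana and Spaas gave the first factors with no residual sequence. They also observed that the standard factors which do have one arise in Popa's way, and they left open whether this is always so ([IS], Remark 1.4). We show that it is not.

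**Theorem 1.1.** *There is a separable non-amenable McDuff factor $M$ with the following properties.*

*(a) $M$ has a residual sequence of hyperfinite II₁ subfactors $A_n$, and $A_{n+1}$ is a tensor factor of $A_n$.*

*(b) Every von Neumann subalgebra of $M$ with weak spectral gap is atomic.*

*(c) More generally, if $C$ is any separable tracial von Neumann algebra and $B\subset M\overline\otimes C$ has weak spectral gap, then $B\prec^s C$. Consequently, $M\overline\otimes C$ is not an inductive limit of subalgebras with weak spectral gap.*

Here $\prec$ is Popa's intertwining relation, and $B\prec^sC$ means that $Bp'\prec C$ for all non-zero projections $p'$ in the relative commutant of $B$.

Tensor products of factors with residual sequences again have residual sequences ([IS], Examples 1.3, based on [Ma]). So $M\overline\otimes C$ is a counterexample whenever the factor $C$ has a residual sequence. In §4 we deduce that there are uncountably many counterexamples.

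The factor $M$ is a crossed product of the hyperfinite factor by $\mathbb F_\infty=\langle a_1,a_2,\dots\rangle$. As in [IS], the action is obtained by second quantization from positive definite functions of Haagerup type. We arrange these functions in levels, one level for each generator, so that two things happen.

(1) The generator $a_{n+1}$, together with $a_1$ and $a_2$, eliminates the almost central elements of levels $\le n$. What remains is a subalgebra $A_n$ that commutes with $a_1,\dots,a_n$.

(2) Level $n$ contains unitaries which almost commute with $a_1,\dots,a_n$. Conjugation by these unitaries converges weakly to a multiplier that decays with the number of occurrences of $a_n$.

Property (1) gives the residual sequence. Property (2) is used through Popa's spectral gap principle ([P2]), which turns pointwise convergence of a deformation into uniform convergence. In our case the deformation is inner, and it becomes uniform on the subalgebra $B$ that has the gap.

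It follows first that $B$ involves only finitely many generators. If $a_n$ is the last of them, then $a_n$ occurs a bounded number of times in $B$, and the word length theorem of Ioana, Peterson and Popa ([IPP]) allows us to remove it. After finitely many steps $B$ lies in an amenable algebra, where a last application of the same principle finishes the proof.

The last section contains a second, independent example, concerning the central sequences of group factors.

## §2. The construction and three lemmas

Let $\Gamma$ be the free group on $a_1,a_2,\dots$, and put $F_k=\langle a_1,\dots,a_k\rangle$. Denote by $\ell_k(g)$ the number of letters $a_k^{\pm1}$ in the reduced word $g\in\Gamma$. The function $\ell_k$ is symmetric and subadditive. For $k\ge2$ and $j\ge1$, define
$$\varphi_{k,j}(g)=\Big(\frac j{j+1}\Big)^{\ell_k(g)}\ \text{ if } g\in F_k,\qquad \varphi_{k,j}(g)=0\ \text{ if } g\notin F_k .$$
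We also let $\Lambda_n=\langle a_{n+1},\,a_1a_{n+1}a_1^{-1}\rangle$, which is free of rank two.

**Lemma 2.1.** *There are an orthogonal representation $\pi$ of $\Gamma$ on a separable real Hilbert space $H_{k,j}$ and a unit vector $\xi\in H_{k,j}$ with $\langle\pi(g)\xi,\xi\rangle=\varphi_{k,j}(g)$, such that:*

*(i) $F_{k-1}$ fixes $\xi$ and acts on $\xi^\perp$ as a multiple of its regular representation;*

*(ii) for every $n\geq k$, the group $\Lambda_n$ acts on $H_{k,j}$ as a multiple of its regular representation.*

*Proof.* We use the familiar construction on a tree (cf. [H]). Let $T$ be the graph with vertex set $F_k/F_{k-1}$ and with an edge from $gF_{k-1}$ to $ga_kF_{k-1}$ for each $g\in F_k$. This is the Bass–Serre tree of $F_k$, viewed as an HNN extension of $F_{k-1}$ over the trivial group. Thus $F_k$ acts freely on the edges, and $d(o,go)=\ell_k(g)$ for the vertex $o=F_{k-1}$.

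Put $r=j/(j+1)$. For a vertex $v\ne o$, let $v^-$ be its neighbour in the direction of $o$. Define vectors in $\ell^2_{\mathbb R}(T)$ by
$$\xi_o=\delta_o,\qquad \xi_v=r\,\xi_{v^-}+\sqrt{1-r^2}\,\delta_v .$$
These vectors are total and satisfy $\langle\xi_v,\xi_w\rangle=r^{d(v,w)}$. Hence $\xi_v\mapsto\xi_{gv}$ defines a representation of $F_k$. Let $\pi$ be the induced representation of $\Gamma$, and let $\xi=\xi_o$.

The group $F_{k-1}$ fixes $o$, so it permutes the vectors $\delta_v$ with $v\neq o$. It does so freely, because edge stabilizers are trivial. It also acts freely on the cosets $gF_k\ne F_k$, because $F_k$ is malnormal in $\Gamma$. This proves (i).

For $n\geq k$, the canonical retraction $\Gamma\to F_n$ kills $\Lambda_n$ and is injective on every conjugate of $F_k$. So $\Lambda_n$ acts freely on $\Gamma/F_k$, which proves (ii). $\square$

For a real Hilbert space $H$, let $\mathcal C(H)$ be its Clifford von Neumann algebra. It is the hyperfinite tracial algebra generated by self-adjoint elements $\gamma(\eta)$, linear in $\eta\in H$, with $\gamma(\eta)^2=\|\eta\|^2$. We have $\tau(\gamma(\eta)\gamma(\zeta))=\langle\eta,\zeta\rangle$. Orthogonal transformations of $H$ induce automorphisms of $\mathcal C(H)$, and $L^2(\mathcal C(H))$ is equivariantly isomorphic to the exterior Fock space $\bigwedge H_{\mathbb C}$.

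Let $I$ be the set of triples $i=(k,j,m)$ with $k\ge2$ and $j,m\ge1$. We call $k$ the *level* of $i$. Put $H_i=H_{k,j}\oplus H_{k,j}$, and let $K_i\subset H_i$ be the plane spanned by $(\xi,0)$ and $(0,\xi)$. Then $\mathcal C(K_i)\cong M_2(\mathbb C)$. Define
$$D=\overline{\bigotimes_{i\in I}}\ \mathcal C(H_i),\qquad M=D\rtimes_\sigma\Gamma ,$$
where the tensor product is the ordinary, ungraded one and $\sigma$ is the product action.

We write $D=D_{\le n}\overline\otimes D_{>n}$ according to level, and set
$$A_n=\overline{\bigotimes_{\text{level}(i)>n}}\mathcal C(K_i),\qquad P_n=D_{\le n}\rtimes F_n \qquad (n\geq 2).$$
By Lemma 2.1(i), $A_n$ commutes with $P_n$. The algebras $P_n$ increase and generate $M$.

Finally, let $x_{k,j,m}\in D$ be the element $\gamma((\xi,0))$ placed in position $(k,j,m)$. It is a self-adjoint unitary, and
$$\tau\big(x_{k,j,m}\,\sigma_g(x_{k,j,m})\big)=\varphi_{k,j}(g).\tag{2.1}$$

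**Lemma 2.2.** *There is a constant $\kappa$ such that, for all $n\ge2$ and $y\in M$,*
$$\|y-E_{A_n}(y)\|_2\le\kappa\max_{s\in\{1,2,n+1\}}\|[y,u_{a_s}]\|_2 .$$

*Proof.* We have $L^2(M)\ominus L^2(A_n)=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$, where
$$\mathcal H_0=L^2(M)\ominus L^2(D),\qquad \mathcal H_1=L^2(D)\ominus L^2(D_{>n}),\qquad \mathcal H_2=L^2(D_{>n})\ominus L^2(A_n).$$
Under conjugation, $\mathcal H_0$ and $\mathcal H_1$ are $\Gamma$-invariant, and $\mathcal H_2$ is $F_2$-invariant.

The group $F_2$ permutes the summands $L^2(D)u_g$ of $\mathcal H_0$ with cyclic stabilizers. So its representation on $\mathcal H_0$ is weakly contained in the regular representation.

The space $\mathcal H_1$ is a direct sum of tensor products, each having a factor $\bigwedge^s (H_i)_{\mathbb C}$ with $s\ge1$ and level$(i)\le n$. By Lemma 2.1(ii) and Fell absorption, the representation of $\Lambda_n$ on $\mathcal H_1$ is contained in a multiple of the regular one.

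If level$(i)>n\geq 2$, then $F_2$ fixes $K_i$ pointwise, and
$$\textstyle\bigwedge (H_i)_{\mathbb C}=\bigwedge (K_i)_{\mathbb C}\otimes\bigwedge (K_i^\perp)_{\mathbb C}$$
as $F_2$-representations. So $\mathcal H_2$ is a direct sum of tensor products, each having a factor $\bigwedge^s(K_i^\perp)_{\mathbb C}$ with $s\geq1$. By Lemma 2.1(i) and Fell absorption, the representation of $F_2$ on $\mathcal H_2$ is contained in a multiple of the regular one.

It remains to apply the spectral gap of the regular representation of the free group of rank two to each of the three components of $y$. $\square$

We now recall Popa's intertwining criterion ([P1]). Let $\mathcal M$ be a tracial von Neumann algebra, and let $B\subset e\mathcal Me$ and $N\subset\mathcal M$ be von Neumann subalgebras. Then $B\prec N$ means that the following equivalent conditions hold.

- There are $\delta>0$ and finitely many $c_s,d_s\in\mathcal M$ such that $\sum_s\|E_N(c_sbd_s)\|_2^2\geq\delta$ for all $b\in\mathcal U(B)$.
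- There are projections $p\in B$ and $q\in N$, a normal unital $*$-homomorphism $\theta:pBp\to qNq$, and a non-zero partial isometry $v\in q\mathcal Mp$, such that $\theta(a)v=va$ for all $a\in pBp$.

In the second condition, put $f=vv^*$, which commutes with $\theta(pBp)$. After cutting down $\theta$, we may and will assume that $E_N(f)$ has support $q$. Then $wv\neq0$ for every non-zero $w\in Nq$. Composing intertwiners gives, for $N_1\subset N$,
$$\theta(pBp)\prec_NN_1\quad\Longrightarrow\quad B\prec_{\mathcal M}N_1.\tag{2.2}$$

Let us say that a sequence of subsets $\mathcal U_j\subset\mathcal U(\mathcal M)$ is *asymptotically $N$-central* if $\sup_{x\in\mathcal U_j}\|[x,y]\|_2\to0$ for every $y\in N$. The next lemma is the form of the spectral gap principle that we need. The projection $f$ need not lie in $N$, nor almost commute with $\mathcal U_j$.

**Lemma 2.3.** *Assume that $B\subset e\mathcal Me$ has weak spectral gap and that $B\prec N$. Let $p,\theta,v,f$ be as above, and put $B_1=v(pBp)v^*=\theta(pBp)f$. If $(\mathcal U_j)$ is asymptotically $N$-central, then*
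$$\sup_{x\in\mathcal U_j}\ \sup_{b\in\mathcal U(B_1)}\big|\tau(b^*xbx^*)-\tau(fxfx^*)\big|\longrightarrow0 .$$

*Proof.* Write $v^*v=pp'$ with $p'\in B'\cap e\mathcal Me$ a projection. The usual formula for commutants of corners, applied in $\mathcal M^\omega$, gives
$$B_1'\cap(f\mathcal Mf)^\omega=v\big(B'\cap(e\mathcal Me)^\omega\big)v^*=v\,(B'\cap e\mathcal Me)^\omega\, v^* .$$
In particular, this algebra commutes with $B_1^\omega$.

Let $x_j\in\mathcal U_j$. For $a\in pBp$ we have
$$[\theta(a)f,\,fx_jf]=f\,[\theta(a),x_j]\,f,$$
which tends to $0$ in $\|\cdot\|_2$. So $(fx_jf)_j$ commutes with $B_1$, and hence with $B_1^\omega$. The same applies along every subsequence. Therefore
$$\varepsilon_j:=\sup_{x\in\mathcal U_j}\ \sup_{b\in\mathcal U(B_1)}\|[b,fxf]\|_2\longrightarrow0 .$$

Now let $x\in\mathcal U_j$, $b\in\mathcal U(B_1)$ and $y=fxf$. Then $\tau(b^*xbx^*)=\tau(b^*yby^*)$. This is within $\varepsilon_j$ of $\tau(b^*byy^*)=\tau(fxfx^*)$. $\square$

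## §3. Proof of the main result

*Proof of Theorem 1.1.* Lemma 2.2 shows that $M'\cap M^\omega\subset A_n^\omega$ for every $n\geq 2$. Conversely, $\bigcap_nA_n^\omega$ commutes with each $P_n$, and hence with $M$. So $(A_n)$ is residual.

Each $A_n$ is a hyperfinite II₁ factor having $A_{n+1}$ as a tensor factor. The center of $M$ is contained in $\bigcap_nA_n=\mathbb C$, so $M$ is a factor. It is non-amenable because it contains $L(\Gamma)$. It is McDuff because $\bigcap_nA_n^\omega$ is not commutative. This proves (a).

For (b) and (c), fix $C$ and put
$$\mathcal M=M\overline\otimes C=\mathcal D\rtimes\Gamma,\qquad \mathcal D=D\overline\otimes C,\qquad \mathcal M_n=\mathcal D\rtimes F_n .$$
We will prove the following statement.

$(*)$ *If $e\in\mathcal M$ is a non-zero projection and $B\subset e\mathcal Me$ has weak spectral gap, then $B\prec C$.*

We first note that for $b=\sum_gb_gu_g\in\mathcal M$, with $b_g\in\mathcal D$,
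$$\lim_{m\to\infty}\tau\big(b^*x_{k,j,m}\,b\,x_{k,j,m}\big)=\sum_g\varphi_{k,j}(g)\|b_g\|_2^2 .\tag{3.1}$$
Both sides are continuous in $\|\cdot\|_2$, uniformly in $m$. So we may assume that the sum is finite and that each $b_g$ involves only finitely many of the tensor factors of $D$. For large $m$, the element $x=x_{k,j,m}$ then lies in a different tensor factor. Hence $xb_gu_gx=b_g\,x\sigma_g(x)\,u_g$, and (3.1) follows from (2.1).

Since $\varphi_{k,j}\geq0$, for a projection $f$ the right-hand side of (3.1) is at least
$$\|E_{\mathcal D}(f)\|_2^2\geq\tau(f)^2.\tag{3.2}$$

**Step 1.** *$B\prec\mathcal M_k$ for some $k$.*

The sets $\mathcal U_k=\{x_{k,1,m}:m\ge1\}$ lie in $A_{k-1}$, so they are asymptotically $\mathcal M$-central. Apply Lemma 2.3 with $N=\mathcal M$ and $v=f=e$, and let $m\to\infty$. By (3.1) and (3.2), for $k$ large and all $b\in\mathcal U(B)$ we get
$$\|E_{\mathcal M_k}(b)\|_2^2\ \ge\ \sum_g\varphi_{k,1}(g)\|b_g\|_2^2\ \ge\ \tau(e)^2/2 .$$
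Thus $B\prec\mathcal M_k$.

**Step 2.** *If $n\ge2$ and $B\prec\mathcal M_n$, then $B\prec\mathcal M_{n-1}$ or $B\prec\mathcal D\rtimes\langle a_n\rangle$.*

Let $p,\theta,v,f$ witness $B\prec\mathcal M_n$, and put $\mathcal U_j=\{x_{n,j,m}:m\ge1\}$. As $j\to\infty$, these sets asymptotically commute with $\mathcal D$. For $g\in F_n$ and $x\in\mathcal U_j$ we have
$$\|[x,u_g]\|_2^2=2-2\varphi_{n,j}(g)\longrightarrow0 .$$
So $(\mathcal U_j)$ is asymptotically $\mathcal M_n$-central. By Lemma 2.3, (3.1) and (3.2), there is a $j$ such that
$$\sum_g\varphi_{n,j}(g)\,\|(\theta(a)f)_g\|_2^2\ \ge\ \tau(f)^2/2\qquad\text{for all } a\in\mathcal U(pBp).$$

Let $\Pi_K$ be the orthogonal projection onto $\bigoplus_{\ell_n(g)\le K}L^2(\mathcal D)u_g$. Choose $K$ with $(j/(j+1))^K\le\tau(f)^2/4$. Then
$$\|\Pi_K(\theta(a)f)\|_2\ge\tau(f)/2 .$$

Take $f'\in\mathcal M$ with finite Fourier support $S$ and $\|f-f'\|_2\le\tau(f)/4$. Put $K'=K+\max_{h\in S}\ell_n(h)$. By the subadditivity of $\ell_n$,
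$$\Pi_K(\theta(a)f')=\Pi_K\big(\Pi_{K'}(\theta(a))\,f'\big).$$
Therefore
$$\|\Pi_{K'}(\theta(a))\|_2\ \ge\ \frac{\tau(f)}{4\|f'\|}\qquad\text{for all } a\in\mathcal U(pBp).\tag{3.3}$$

We now use the word length theorem of [IPP], in the form given in ([PV], Theorem 5.4). Let $N=N_1*_{N_0}N_2$ be a tracial amalgamated free product. For $0<\rho<1$, let $\mathrm m_\rho$ multiply reduced words of length $s$ by $\rho^s$. The theorem says that if $B_0\subset qNq$ satisfies
$$\inf_{b\in\mathcal U(B_0)}\tau(b^*\mathrm m_\rho(b))>0,$$
then $B_0\prec_NN_1$ or $B_0\prec_NN_2$.

We apply this to
$$\mathcal M_n=\mathcal M_{n-1}*_{\mathcal D}\big(\mathcal D\rtimes\langle a_n\rangle\big),\qquad B_0=\theta(pBp).$$
An element $g\in F_n$ with $\ell_n(g)\le K'$ has length at most $2K'+1$ in $F_{n-1}*\langle a_n\rangle$. So the hypothesis of the theorem follows from (3.3). Step 2 now follows from (2.2).

**Step 3.** *If $Q\subset M$ is amenable and $B\prec Q\overline\otimes C$, then $B\prec C$.*

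By Connes' theorem ([C]), $Q$ is generated by an increasing sequence of finite dimensional subalgebras $Q_j$. The groups $\mathcal U_j=\mathcal U(Q_j'\cap M)$ are asymptotically $Q\overline\otimes C$-central. Since $M$ is a factor, the commutant of $\mathcal U_j$ in $\mathcal M$ is $Q_j\otimes C$.

Let $B_1$ and $f$ be as in Lemma 2.3. For $b\in\mathcal U(B_1)$, the $\|\cdot\|_2$-closed convex hull of the pairs $(xbx^*,xfx^*)$, $x\in\mathcal U_j$, contains the pair $(E_{Q_j\otimes C}(b),E_{Q_j\otimes C}(f))$. So for $j$ large and all $b\in\mathcal U(B_1)$, Lemma 2.3 gives
$$\|E_{Q_j\otimes C}(b)\|_2^2\ \ge\ \|E_{Q_j\otimes C}(f)\|_2^2-\tau(f)^2/2\ \ge\ \tau(f)^2/2 .$$
If $(c_s)$ is an orthonormal basis of $Q_j$, the left-hand side equals $\sum_s\|E_C(c_s^*b)\|_2^2$. Hence $B_1\prec C$, and so $B\prec C$.

**Conclusion.** By Step 1 and repeated use of Step 2, there is an $n\ge1$ such that
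$$B\prec\mathcal D\rtimes\langle a_n\rangle=(D\rtimes\langle a_n\rangle)\overline\otimes C .$$
The algebra $D\rtimes\langle a_n\rangle$ is amenable, so Step 3 proves $(*)$.

Let $B\subset\mathcal M$ have weak spectral gap. For every non-zero projection $p'\in B'\cap\mathcal M$, the inclusion $Bp'\subset p'\mathcal Mp'$ also has weak spectral gap. So $(*)$ gives $B\prec^sC$. When $C=\mathbb C$, this says that every non-zero direct summand of $B$ has a minimal projection, which proves (b).

In general, $B\prec^sC$ implies that $B$ is amenable relative to $C$, and relative amenability passes to closures of increasing unions ([DHI], Lemmas 2.6 and 2.7). If $\mathcal M$ were an inductive limit of subalgebras with weak spectral gap, then $M\overline\otimes C$ would be amenable relative to $C$. Then $M$ would be amenable, a contradiction. This proves (c). $\square$

## §4. Some remarks

$1^\circ$. The factor $M$ misses Popa's condition by only one index. Lemma 2.2 shows that
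$$P_{n+1}'\cap M^\omega\ \subset\ A_n^\omega\ \subset\ (P_n'\cap M)^\omega .$$
An exhausting sequence with weak spectral gap would satisfy the outer inclusion with the same index on both sides. By Theorem 1.1, no choice of subalgebras achieves this.

$2^\circ$. The McDuff property plays no role in the obstruction. If we take $H_i=H_{k,j}$ and $K_i=\mathbb R\xi$, then the algebras $A_n$ are diffuse and abelian, and the proofs of Lemma 2.2 and of parts (b) and (c) are unchanged. This gives a counterexample whose central sequence algebra is abelian.

$3^\circ$. Part (c) yields a cancellation property of $M$, analogous to the uniqueness of McDuff decompositions ([P2], Theorem 5.1). Suppose that $M\overline\otimes C_1\cong M\overline\otimes C_2$, where $C_1$ and $C_2$ are II₁ factors without property Gamma. Identify the two tensor products.

By [C], both $C_1$ and $C_2$ have spectral gap in this algebra. So $C_1\prec C_2$ and $C_2\prec C_1$. Tensor factors that intertwine into each other are stably unitarily conjugate ([IM], §3), and hence $C_1\cong C_2^t$ for some $t>0$.

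There are uncountably many stable isomorphism classes of property (T) factors ([O]). We thus obtain uncountably many non-isomorphic counterexamples $M\overline\otimes C$.

$4^\circ$. We do not know whether a group factor can have properties (a) and (b) of Theorem 1.1.

## §5. A related result

The simplest non-trivial residual sequences are those of the factors $P\overline\otimes R$, where $P$ does not have property Gamma and $R$ is the hyperfinite II₁ factor. When such a factor is a group factor $L(G)$, one might expect $R$ to come from an amenable direct factor of $G$.

The product rigidity theorems point in this direction. If $L(G)$ is a tensor product of factors of icc hyperbolic groups ([CdSS]), or of non-amenable free product factors ([Dr]), then $G$ splits accordingly. The following example shows that one of the two factors cannot be replaced by $R$.

**Theorem 5.1.** *There is a countable icc group $G$ with no non-trivial amenable normal subgroup such that $L(G)\cong P\overline\otimes R$, where $P$ is a free product of two diffuse tracial von Neumann algebras. In particular, $P$ does not have property Gamma.*

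*Proof.* For $k\geq1$, let $S_k$ be the affine group of the field with $q_k=2^{k+1}$ elements. It has order $q_k(q_k-1)$ and an irreducible representation of dimension $q_k-1$. So there is a central projection $z_k\in L(S_k)$ such that $L(S_k)z_k$ is a matrix algebra and $\tau(z_k)=1-1/q_k$.

Put $S=\bigoplus_kS_k$ and $z=\prod_kz_k$. Then $\tau(z)>0$, and $R_0=L(S)z$ is a hyperfinite II₁ factor.

Define groups $G_0=\langle t_0\rangle\cong\mathbb Z$ and
$$G_k=(G_{k-1}\times S_k)*\langle t_k\rangle\quad(k\geq 1),\qquad G=\bigcup_kG_k ,$$
where each $t_k$ has infinite order. For $k\geq1$, the group $G_k$ is icc and has no non-trivial amenable normal subgroup. Hence the same holds for $G$.

Let $P=R_0'\cap zL(G)z$. The algebra $zL(G_k)z$ commutes with $L(S_l)z$ for all $l>k$. It therefore lies in the algebra generated by $P$ and the matrix algebra $L(S_1\times\dots\times S_k)z$. Thus
$$zL(G)z=P\overline\otimes R_0 .$$
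Amplifying gives $L(G)\cong P\overline\otimes R$.

It remains to identify $P$. The group $G$ is generated by $S$ and the $t_k$, subject to the relations $[t_k,S_l]=1$ for $l>k$. So
$$G=(G_0\times S)*_SG',\qquad G'=\langle S,t_1,t_2,\dots\rangle .$$
Let $N_1$ be generated by $L(S)$ and $L(G_0)z$, and let $N_2$ be generated by $L(S)$ and $L(G_0)(1-z)$. The spaces $N_1\ominus L(S)$ and $N_2\ominus L(S)$ have orthogonal supports, so $N_1$ and $N_2$ are free over $L(S)$. They generate $L(G_0\times S)$. Therefore
$$L(G)=N_1*_{L(S)}N',\qquad N'=N_2\vee L(G').$$

Since $N_1\ominus L(S)\subset zN_1z$, compressing by $z$ gives
$$zL(G)z=\big(L(G_0)z\,\overline\otimes\, R_0\big)*_{R_0}zN'z .$$
The algebra $zN'z$ lies between $R_0$ and $P\overline\otimes R_0$. So it equals $P'\overline\otimes R_0$ for a subalgebra $P'\subset P$, and it follows that
$$P=L(G_0)z*P' .$$

Finally, $L(\langle S_1,t_1\rangle)=L(S_1*\mathbb Z)$ is a II₁ factor that commutes with $S_l$ for all $l>1$. The relative commutant of $L(S_1)z_1$ in its corner at $z_1$ is again a II₁ factor, and multiplication by $z$ embeds it unitally in $P'$. Hence $P'$ is diffuse. $\square$
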